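\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\tilde{O}}

\title{Optimally Correcting Matrix Products on a Quantum Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quantum complexity of correcting a product of two
$n\times n$ matrices over a ring that has at most $k$ erroneous entries.
Its bounded-error query complexity is
$\Theta(\min\{k^{1/3}n^{5/3},\,n^2\})$. We also give a quantum algorithm
running in $\Ot(k^{1/3}n^{5/3}+kn)$ time, which needs neither the value of
$k$ nor quantum random access memory. For $k\le n$, this time is optimal up
to the polylogarithmic factors hidden by $\Ot$. The same bounds hold for
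computing a product with at most $k$ non-zero entries. They close the gap
between the $\Ot(k^{2/3}n^{5/3})$ bound of Buhrman and \v{S}palek, valid for
$k\le\sqrt n$, and the recent $\Omega(n^{5/3})$ lower bound for verification.
\end{abstract}

\section{Introduction}

A matrix product returned by an unreliable device is often wrong in only a
few places. One would then like to repair it at a cost that depends on the
amount of damage. Freivalds showed that a claimed product $C'$ of two
$n\times n$ matrices $A$ and $B$ can be checked in randomized $O(n^2)$ time
\cite{F77}. G\k{a}sieniec, Levcopoulos, Lingas, Pagh and Tokuyama \cite{GLLPT}
passed from checking to correcting. They showed that $k$ erroneous entries
can be repaired in randomized $\Ot(n^2+kn)$ time over any ring.

Their problem is equivalent to output-sensitive matrix multiplication, and
its classical complexity is by now well understood. There are faster
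algorithms for large $k$ \cite{R18,ABFK}, deterministic algorithms
\cite{K18,BGGW,Gr26}, and a matching reduction from rectangular matrix
multiplication \cite{BGGW}. In the real arithmetic model, deterministic
verification was recently shown to have the same exponent as multiplication
\cite{C26}. No classical algorithm can go below $n^2$, since a single wrong
entry may be anywhere in $C'$.

Quantum algorithms can go below $n^2$. Buhrman and \v{S}palek \cite{BS}
verify a product over an integral domain in $O(n^{5/3})$ time. By locating
the errors one after another, they correct $k$ errors in expected time
$\Ot(k^{2/3}n^{5/3})$ for $k\le\sqrt n$, and $\Ot(kn^{3/2})$ for
$\sqrt n\le k\le n$. This beats the classical bound only for $k$ below
$\sqrt n$. To our knowledge, these bounds have not been improved since they
appeared in 2006. Their verification bound was shown to be optimal in 2026
by Kintali \cite{Ki26} (see the account in \cite{X26}, and \cite{S26} for
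another proof). This settles the case of one error, but says nothing about
the dependence on $k$. The Boolean semi-ring behaves differently and has a
literature of its own \cite{JKM,GLZ}.

In this paper, we find the dependence on $k$. Correcting at most $k$ errors
takes
\[
  \Theta\big(\min\{k^{1/3}n^{5/3},\,n^2\}\big)
\]
quantum queries over every ring with $1\ne 0$. Thus, $k$ errors cost only
$k^{1/3}$ times as much as one. The quantum advantage persists for all
$k=o(n)$ and ends at $k=\Theta(n)$.

First, we present an algorithm with this number of queries (Section~3). As
in \cite{GLLPT}, the columns are shuffled into strips so that erroneous
columns tend to be isolated. We then run a Grover search in every strip, all
at the same time. The registers of strips without errors never leave their
initial state. For this reason, one step of all the searches together is
much cheaper than the sum of the individual steps. Next, we make the
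algorithm time-efficient by replacing the stored columns with Freivalds'
fingerprints, and we remove the need to know $k$ (Section~4). In Section~5,
we prove the matching lower bound in a strong form: for $k$ below a small
constant times $n$, a small constant fraction of the required queries gives
success probability $2^{-\Omega(k)}$. Over the integers, entries of
$O(\log n)$ bits suffice. Over a finite field, the problem is hard even for
uniformly random $A$ and $B$ with randomly placed errors. We end with Final
Remarks. The bounds are collected in Table~1.

The closest results in technique concern collisions of a \emph{random}
function. Liu and Zhandry \cite{LZ} proved a lower bound for finding many of
them. Bonnetain et al.\ \cite{BCSS,BLSS} matched it by reusing the state of
Ambainis' quantum walk \cite{A07}, with quantum random access memory. Our
algorithm also pays for one set-up and uses it for all errors, but it works
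for arbitrary error patterns and uses no walk. Our lower bound applies the
polynomial method \cite{BBCMW} to functions with small range, following
\cite{AS,Z12}. The use of a zero of high order to bound the probability of
$k$ successes is modelled on \cite{KSW}. We claim no novelty for the lower
bound at $k=1$, and the way we mask the errors may overlap with the proofs in
\cite{Ki26,S26}. The bound for $k$ errors does not follow from that case by
placing $k$ instances along the diagonal, which gives only $k(n/k)^{5/3}$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||c|c|c|c||}\hline\hline
\# errors $\le k$ & model & bound & reference\\ \hline\hline
any $k$ & classical & $\Ot(n^2+kn)$ time & \cite{GLLPT}\\ \hline
$k\le\sqrt n$ & quantum & $\Ot(k^{2/3}n^{5/3})$ time & \cite{BS}\\ \hline
$\sqrt n\le k\le n$ & quantum & $\Ot(kn^{3/2})$ time & \cite{BS}\\ \hline
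verification & quantum & $\Omega(n^{5/3})$ queries & \cite{Ki26}\\ \hline\hline
$k$ known & quantum & $O(\min\{k^{1/3}n^{5/3},n^2\})$ queries
  & Theorem~\ref{thm:query}\\ \hline
$k$ unknown & quantum & $\Ot(k^{1/3}n^{5/3}+kn)$ time
  & Theorem~\ref{thm:time}\\ \hline
$k$ known & quantum & $\Omega(\min\{k^{1/3}n^{5/3},n^2\})$ queries
  & Corollary~\ref{cor:main}\\ \hline\hline
\end{tabular}
\caption{Earlier and new bounds for correcting an $n\times n$ matrix product.}
\end{table}

\section{Preliminaries}

Let $A,B,C'$ be $n\times n$ matrices over a ring, not necessarily
commutative, and let $\Delta=AB-C'$. An entry, row or column is
\emph{erroneous} if it is non-zero in $\Delta$. To \emph{correct} $C'$ means
to output the erroneous positions together with their values in $AB$.
Throughout, $k\ge1$. We write $A(i,*)$ for a row, $B(*,j)$ for a column,
$\odot$ for the dot product, and $[n]$ for $\{1,\dots,n\}$. The notation
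$\Ot$ hides factors polylogarithmic in $n$. \emph{Bounded error} means
success probability at least $2/3$. \emph{Almost surely} means with
probability at least $1-n^{-\alpha}$ for any desired constant $\alpha$.

Ring elements are encoded uniquely by bit strings. A \emph{query} to $A$ is
the unitary $\ket{i,j,z}\mapsto\ket{i,j,z\oplus a_{ij}}$, and similarly for
$B$ and $C'$. \emph{Time} counts queries, one- and two-qubit gates,
reversible ring operations, and the steps of a classical computer that
controls the circuits. Over a fixed finite ring, or for integers of
$O(\log n)$ bits, a ring operation takes $\Ot(1)$ gates. We do not assume
quantum random access memory. A table of length $O(n)$ is accessed in
superposition by scanning it, in $\Ot(n)$ time.

Our algorithms access the input only by \emph{line reads}. A line read
fetches a whole row or column, whose index may be in superposition, with $n$
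queries. Within $\Ot(n)$ time, it can also apply a known permutation of the
columns, replace known rows and columns by zeros, and apply a known list of
$O(n)$ corrections to $C'$.

We use two standard facts on Grover search. If exactly one of $m$ items is
marked, then $\lfloor\pi/(4\arcsin m^{-1/2})\rfloor$ iterations find it with
probability at least $1-1/m$ \cite{BBHT}. If exactly $h$ of $N$ items are
marked and $h$ is known, a marked item can be found with certainty by
$O(\sqrt{N/h})$ iterations \cite{BHMT}. The second fact gives the following
known lemma (cf.\ \cite{GW}), which we need in a coherent form.

\begin{lemma}\label{lem:list}
Let $N$ be a power of two and $1\le\kappa\le N$. There is a unitary circuit
making $O(\sqrt{N\kappa})$ calls to an oracle for $\chi:[N]\to\{0,1\}$, with
$\Ot(\kappa)$ further gates per call and $\Ot(\kappa)$ qubits, that has the
following property. If $\chi$ has at most $\kappa$ ones, the circuit writes
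down their sorted list exactly and returns its workspace to zero.
\end{lemma}

\begin{proof}
For $h=\kappa,\kappa-1,\dots,1$, run the search tuned to exactly $h$ marked
items on the ones of $\chi$ not listed so far. Append the outcome to the list
if it is an unlisted one of $\chi$. If at most $h$ unlisted ones remain before
this stage, then at most $h-1$ remain after it. The number of calls is
$\sum_h O(\sqrt{N/h})=O(\sqrt{N\kappa})$, and each call is accompanied by a
scan of the list. Keep the outcomes in fresh registers instead of measuring
them. The sorted final list is the same in all branches, so it can be copied
and the computation reversed.
\end{proof}

By linearity, the lemma also applies when $\chi$ depends on the state of
further registers, in any orthonormal basis that the oracle leaves unchanged.

\section{Correcting a matrix product with at most $k$ errors}

By padding with zeros and rounding up, we may assume that $n$ and $k$ are
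powers of two. If $k>2^{-21}n$, reading the whole input stays within our
query bound. So let $k\le2^{-21}n$.

Our algorithm works in rounds, see Fig.~\ref{fig:alg}. A round with parameter
$\kappa$ expects at most $\kappa$ remaining errors and aims to leave at most
$\kappa/2$. Within a round, $C'$ and $\Delta$ include the corrections made so
far. The columns are divided at random into $r$ \emph{strips} of $m=n/r$
columns. Strip $c$ has an index register $x_c$ of $\log_2m$ qubits, which
\emph{selects} one of its columns. Let $\ket\phi$ be the uniform
superposition of one such register. For $x=(x_1,\dots,x_r)$, define
\[
 \Phi\ket x=(-1)^{\#\{\text{erroneous columns selected by }x\}}\ket x,
 \qquad
 W=\big(2\ket\phi\langle\phi|-\mathrm{Id}\big)^{\otimes r}.
\]
Both operators are tensor products over the strips. Hence, $W\Phi$ performs
one Grover iteration for an erroneous column in every strip.

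\begin{figure}[ht]
\hrule\smallskip
\small
\noindent\textbf{Algorithm 1}

\noindent\emph{Input:} $n\times n$ matrices $A,B,C'$ such that $C'$ has at
most $k\le2^{-21}n$ erroneous entries.

\noindent\emph{Output:} the list of corrections, with bounded error.

\noindent\textbf{for} $\kappa=k,\,k/2,\,\dots,\,1$ \textbf{do}
\begin{enumerate}\itemsep0pt
\item Let $r$ be the power of two with
 $\kappa^{1/3}n^{2/3}\le r<2\kappa^{1/3}n^{2/3}$, and let $m=n/r$. Permute the
 columns uniformly at random and cut them into $r$ strips of $m$ columns;
\item Prepare the index registers in the state $\ket\phi^{\otimes r}$;
\item Apply $W\Phi$ exactly $\lfloor\pi/(4\arcsin m^{-1/2})\rfloor$ times;
\item Measure the index registers;
\item Find the erroneous entries in the $r$ selected columns, recompute them,
 and add them to the list of corrections.
\end{enumerate}
\hrule
\caption{A quantum algorithm for correcting at most $k$ errors}\label{fig:alg}
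\end{figure}

\begin{lemma}\label{lem:ideal}
Suppose that the steps of Algorithm 1 are performed exactly in every round
that starts with at most $\kappa$ errors. Then the algorithm corrects all
errors with probability at least $3/4$.
\end{lemma}

\begin{proof}
Consider such a round and fix an erroneous column. It shares its strip with
another erroneous column with probability at most
$\kappa(m-1)/(n-1)\le\kappa/r$. If it does not, Step~4 selects it with
probability at least $1-1/m$. So each error survives the round with
probability at most
\[
 \kappa/r+r/n\le3(\kappa/n)^{1/3}.
\]
By Markov's inequality, more than $\kappa/2$ errors survive with probability
at most $6(\kappa/n)^{1/3}$. The sum of these bounds over all rounds is less
than $30(k/n)^{1/3}\le30/128<1/4$. If none of these events occurs, no error
survives the round with $\kappa=1$.
\end{proof}

It remains to implement $\Phi$ and $W$. Along with $x$, we maintain
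\emph{data} of the form
\[
 D(x)=\sum_{c=1}^rD_c(x_c).
\]
The sum is taken in an abelian group, and $D_c(x_c)$ is computable from the
columns of $B$ and $C'$ selected by $x_c$. In this section, $D_c(x_c)$ consists
of these two columns, placed in the $c$-th of $r$ slots. The state $\ket x$ is
represented by $\ket x\ket{D(x)}$. We extend this representation linearly and
regard $\Phi$ and $W$ as acting on represented states. Step~2 takes $O(r)$
line reads.

The data entangle the index registers with the input. Applying $W$ one strip
at a time would therefore take about $r$ line reads. The next lemma is the
source of our saving.

\begin{lemma}\label{lem:W}
If there are at most $\kappa$ errors, each application of $W$ in Step~3 can be
performed exactly with $O(\sqrt{r\kappa})$ line reads.
\end{lemma}

\begin{proof}
Use the Hadamard basis in each index register, labelled so that the vector
with label $0$ is $\ket\phi$. On the product vector with labels
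$y=(y_1,\dots,y_r)$, the operator $W$ acts as the sign
$(-1)^{\#\{c\,:\,y_c\ne0\}}$.

Both $\Phi$ and $W$ fix $\ket\phi$ in the register of a strip without errors.
At most $\kappa$ strips contain errors. Thus, throughout Step~3, the state is a
combination of vectors $y$ with at most $\kappa$ non-zero labels.

An oracle for $\chi(c)=[y_c\ne0]$ can be implemented with $O(1)$ line reads.
Given $c$, subtract $D_c(x_c)$ from the data, which then no longer depend on
$x_c$. Apply Hadamard gates to register $c$, flip the answer bit if the
register is non-zero, and apply Hadamard gates again. Finally, add $D_c(x_c)$
to the data. This oracle leaves each represented vector $y$ unchanged. We now
list the non-zero labels by Lemma~\ref{lem:list}, change the sign if their
number is odd, and erase the list by reversing its computation.
\end{proof}

\begin{lemma}\label{lem:Phi}
If there are at most $\kappa$ errors, $\Phi$ can be performed exactly with
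$O(\sqrt{n\kappa})$ line reads. Step~5 takes $O(r+\sqrt{n\kappa})$ line reads.
\end{lemma}

\begin{proof}
Given the data, the row $A(i,*)$ determines whether row $i$ has an error in a
selected column. At most $\kappa$ rows do. List them by Lemma~\ref{lem:list} and
read them in $A$, which takes another $\kappa\le\sqrt{n\kappa}$ line reads. This
determines all errors in the selected columns, with their correct values. For
$\Phi$, apply the required sign and reverse the computation. For Step~5, read
the selected columns and proceed in the same way.
\end{proof}

Step~3 has $O(\sqrt{n/r})$ iterations. Since $r^3\ge\kappa n^2$, the number of
line reads in a round is
\begin{equation}\label{eq:cost}
 O\Big(r+\sqrt{n/r}\,\big(\sqrt{n\kappa}+\sqrt{r\kappa}\big)\Big)
 =O\big(r+n\sqrt{\kappa/r}\big)=O\big(\kappa^{1/3}n^{2/3}\big).
\end{equation}
The circuits have this size whether or not the bound $\kappa$ is valid. The
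costs of the rounds decrease geometrically, which proves our first theorem.

\begin{theorem}\label{thm:query}
Let $A,B,C'$ be $n\times n$ matrices over a ring, and suppose that $C'$ has at
most $k$ erroneous entries, where $k$ is given. A quantum algorithm corrects
$C'$ with bounded error using $O(\min\{k^{1/3}n^{5/3},n^2\})$ queries.
\end{theorem}

\section{A time-efficient approach}

The implementation above stores $r$ columns and multiplies each fetched row by
all of them. We now reduce the work to $\Ot(n)$ per line read. We rely on
Freivalds' observation: if a sequence of ring elements is not identically
zero, then a uniformly random subset of it has a non-zero sum with probability
at least $1/2$.

Let $L$ be a sufficiently large constant times $\log n$. Choose independent
uniform row vectors $u^1,\dots,u^L$ and column vectors $v^1,\dots,v^L$ in
$\{0,1\}^n$. Multiplying by such a vector means taking a subset sum. For a set
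$X$ of indices, $u_X$ denotes $u$ with the coordinates outside $X$ set to zero.

We begin with a classical lemma for Step~5. For the whole matrix, it gives the
bound of \cite{GLLPT}.

\begin{lemma}\label{lem:classical}
Let $I$ and $J$ be sets of at most $\ell$ rows and at most $\ell$ columns, and
let $I\times J$ contain $w$ erroneous entries. A classical algorithm corrects
these entries almost surely in $\Ot((\ell+w)n)$ time.
\end{lemma}

\begin{proof}
Pad $I$ and $J$ with zero lines to the same size, a power of two, and halve
both sets recursively. For each $\lambda\in[L]$ and all parts $X$ of $I$ and
$Y$ of $J$ on a common level, compute $u^\lambda_XA$, $Bv^\lambda_Y$ and
$u^\lambda_XC'v^\lambda_Y$. Working upwards from the singletons, this takes
$\Ot(\ell n+\ell^2)=\Ot(\ell n)$ time. We can now test a block $X\times Y$ in
$O(nL)$ time by evaluating
\[
 u^\lambda_X\Delta v^\lambda_Y
 =(u^\lambda_XA)\odot(Bv^\lambda_Y)-u^\lambda_XC'v^\lambda_Y,
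 \qquad\lambda\in[L].
\]
For a block without errors, all these values vanish. For any other block, they
all vanish with probability at most $(3/4)^L$. So almost surely all $O(n^2)$
blocks are classified correctly. Starting from $I\times J$, test the four
quarters of each block found erroneous. At most $w$ blocks per level are
erroneous. Each single entry reached is recomputed in $O(n)$ time.
\end{proof}

Write $S(x)$ for the set of columns selected by $x$. In place of the columns
themselves, we now keep the \emph{fingerprints}
\[
 D(x)=\big(Bv^\lambda_{S(x)},\ C'v^\lambda_{S(x)}\big)_{\lambda\in[L]} .
\]
These data again have the form $\sum_cD_c(x_c)$, and a summand can be added or
subtracted in $\Ot(n)$ time. Hence, Step~2 takes $\Ot(rn)$ time, and the circuit
of Lemma~\ref{lem:W} takes $\Ot(\sqrt{r\kappa}\,n)$ time and remains exact.
Given $x$ and $D(x)$, consider the following computation.
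\begin{enumerate}\itemsep2pt
\item[(a)] By Lemma~\ref{lem:list}, list the set $I$ of rows $i$ such that
 $A(i,*)\odot(Bv^\lambda_{S(x)})\ne(C'v^\lambda_{S(x)})_i$ for some $\lambda$.
\item[(b)] Compute $u^\lambda_IA$ and $u^\lambda_IC'$ for all $\lambda$.
\item[(c)] By Lemma~\ref{lem:list}, applied to the $r$ strips, list the set $J$
 of selected columns $j$ such that
 $(u^\lambda_IA)\odot B(*,j)\ne(u^\lambda_IC')_j$ for some $\lambda$.
\end{enumerate}

\begin{lemma}\label{lem:finger}
Suppose that there are at most $\kappa$ errors. Then (a)--(c) take
$\Ot(\sqrt{n\kappa}\,n)$ time. For each fixed $x$, with probability at least
$1-2\kappa2^{-L}$, the sets $I$ and $J$ consist exactly of the rows and the
columns of the errors that lie in selected columns.
\end{lemma}

\begin{proof}
Only erroneous rows and columns can satisfy the conditions in (a) and (c), so
Lemma~\ref{lem:list} applies for every choice of the random vectors. One
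evaluation of either condition takes $\Ot(n)$ time, and (b) takes
$\Ot(\kappa n)$ time. A row with an error in a selected column is missed in (a)
with probability at most $2^{-L}$. Suppose that no such row is missed. The
vectors $u^\lambda$ are independent of $I$, so an erroneous selected column is
missed in (c) with probability at most $2^{-L}$.
\end{proof}

\begin{lemma}\label{lem:known}
Algorithm 1 can be implemented with bounded error in $\Ot(k^{1/3}n^{5/3})$ time,
using $\Ot(n)$ qubits and quantum registers for ring elements. If $C'$ has more
than $k$ errors, the implementation still stops within this time and reports
at most $2k$ entries, all of them erroneous.
\end{lemma}

\begin{proof}
Use fresh random vectors in each round. Replace $\Phi$ by the operator
$\tilde\Phi$ that runs (a)--(c), applies the sign $(-1)^{|J|}$, and reverses
(a)--(c). For Step~5, compute the fingerprints of the measured $x$ with fresh
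random vectors, run (a)--(c), and apply Lemma~\ref{lem:classical} to
$I\times J$. Abandon this step if more than $\kappa$ blocks on one level are
found erroneous. The time bound follows from (\ref{eq:cost}), and the claims on
space and on the reported entries are immediate.

Consider a round that starts with at most $\kappa$ errors, and fix its
permutation. Let $\psi_s=(W\Phi)^s\ket\phi^{\otimes r}$. The amplitudes of
$\psi_s$ do not depend on the vectors $u^\lambda,v^\lambda$. The operators $\Phi$
and $\tilde\Phi$ are diagonal with entries $\pm1$. Hence, by
Lemma~\ref{lem:finger},
\[
 \mathbb E\,\|(\tilde\Phi-\Phi)\psi_s\|^2\le8\kappa2^{-L}.
\]
The circuit for $W$ is unitary, and it is exact on $\Phi\psi_s$. So the distance
between the actual and the ideal state after Step~3 is at most
$\sum_s\|(\tilde\Phi-\Phi)\psi_s\|$, whose expectation is
$O(\sqrt{n\kappa2^{-L}})$. This also bounds the change in the distribution of
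the measured $x$. Step~5 is correct almost surely. Over the $O(\log n)$ rounds,
the failure probability of Lemma~\ref{lem:ideal} thus grows by less than $1/12$.
\end{proof}

\subsection*{Removing the knowledge of $k$}

We need a test for $AB=C'$ that works over any ring and with any number of
errors. It follows from Lemma~\ref{lem:known} by the usual isolation argument.

Choose $a,b$ uniformly from $\{1,\dots,\log_2n+1\}$. Keep each row with
probability $2^{-a}$ and each column with probability $2^{-b}$, independently.
Replace the discarded rows of $A$ and $C'$, and the discarded columns of $B$ and
$C'$, by zeros. This sets the discarded lines of $\Delta$ to zero. If there are
$w\ge1$ erroneous rows and $2w\le2^a<4w$, then exactly one of them is kept with
probability $w2^{-a}(1-2^{-a})^{w-1}\ge1/8$. The same reasoning applies to $b$
and the errors in that row. So exactly one error is left with probability
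$\Omega(1/\log^2n)$. Now run Lemma~\ref{lem:known} with $k=1$. After
$O(\log^3n)$ independent trials, an error has almost surely been reported if
there is one. The test takes $\Ot(n^{5/3})$ time and never rejects a correct
product.

We try the guesses $k'=1,2,4,\dots,2^{-21}n$ in turn. For each guess, we run
Lemma~\ref{lem:known} $O(\log n)$ times on the original input. After each run,
we test the corrected matrix and stop if it passes. Almost surely, no wrong
matrix passes, and we stop at the latest at the first guess $k'\ge k$. If the
guesses run out, then almost surely $k=\Omega(n)$, and we apply
Lemma~\ref{lem:classical} to the whole matrix. This gives the following theorem.

\begin{theorem}\label{thm:time}
Let $A,B,C'$ be $n\times n$ matrices over a ring, and suppose that $C'$ has at
most $k$ erroneous entries. There is a quantum algorithm that, without knowing
$k$, almost surely corrects $C'$ in $\Ot(k^{1/3}n^{5/3}+kn)$ time. For $k\le n$,
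this is $\Ot(k^{1/3}n^{5/3})$. The algorithm uses $\Ot(n)$ qubits and quantum
registers for ring elements, and no quantum random access memory.
\end{theorem}

\section{A matching lower bound}

In this section, $n$ is even and sufficiently large, $h=n/2$ and
$t=\lfloor n/100\rfloor$. A \emph{$k$-matching} is a set of $k$ positions of an
$n\times n$ matrix, no two in the same row or column. We identify sets of
positions with $0$--$1$ matrices.

The plan is to hide an error pattern so well that an error is invisible unless
one looks at more than $t$ entries associated with its row, and at more than $t$
associated with its column. Formally, suppose that for every
$E\in\{0,1\}^{n\times n}$ we have a distribution $\mu_E$ on inputs $(A,B,C')$,
with entries from a fixed finite subset of the ring. We call this family
\emph{local} if, for every set $S$ of input positions, there are
$I,J\subseteq[n]$ with $|I|,|J|\le|S|/t$ such that the joint distribution of the
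entries in $S$ depends only on the restriction of $E$ to $I\times J$. We first
show that every local family is hard, and then construct such families.

\subsection{Local families are hard}

We use three classical inequalities (see \cite[Chapter 5]{BE}). Let $q$ be a real
polynomial of degree at most $N$ with $|q|\le K$ on $[a,b]$. If $[a,b]=[-1,1]$,
Chebyshev's inequality gives $|q(x)|\le(2x)^NK$ for $x\ge1$. For $a<x<b$, the
inequalities of Bernstein and V.~A.~Markov give
\[
 |q'(x)|\le\frac{NK}{\sqrt{(x-a)(b-x)}},\qquad
 |q^{(k)}(x)|\le\Big(\frac{2N^2}{b-a}\Big)^k\frac{K}{1\cdot3\cdots(2k-1)}.
\]
The case $k=1$ of the next lemma is, up to the constant, due to Zhandry
\cite{Z12}.

\begin{lemma}\label{lem:poly}
Let $d\ge k\ge1$, and let $p(x)=a_kx^k+a_{k+1}x^{k+1}+\dots+a_dx^d$ be a real
polynomial with $|p(1/s)|\le1$ for all positive integers $s$. Then
$|a_k|\le2\,(4000\,d^3/k^2)^k$.
\end{lemma}

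\begin{proof}
Assume $p\ne0$. Let $N=8d$ and $q(x)=p(x)(1-Nx)^{7d}$, a polynomial of degree at
most $N$. Let $K$ be the maximum of $|q|$ on $[0,1/N]$, attained at $x^*>0$. We
show that $K\le2$.

Let $K'$ be the maximum of $|p|$ on $[0,1/(4N)]$. Then $K\ge(3/4)^{7d}K'$.
Chebyshev's inequality gives $|p|\le14^dK'$ on $[0,1/N]$. Hence, on
$[1/(2N),1/N]$ we have $|q|\le(14/128)^dK'<(3/4)^{7d}K'$. It follows that
$x^*<1/(2N)$.

Let $s=\lfloor1/x^*\rfloor\ge2N$ and $x_0=1/s$. Then $x^*\le x_0\le1/(2N)$ and
\[
 x_0-x^*=x_0x^*(1/x^*-s)\le x^*/(2N).
\]
On $[x^*,x_0]$, Bernstein's inequality gives $|q'|\le NK/x^*$. Therefore
$K\le|q(x_0)|+K/2\le1+K/2$, that is, $K\le2$.

The coefficient of $x^k$ in $q$ is $a_k$. By Markov's inequality at $x\to0$, and
since $(2k)!\ge(2k/e)^{2k}$,
\[
 |a_k|\le\frac{2\,(2N^3)^k}{k!\cdot1\cdot3\cdots(2k-1)}
 =\frac{2\,(4N^3)^k}{(2k)!}\le2\Big(\frac{512e^2d^3}{k^2}\Big)^k .\qedhere
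\]
\end{proof}

\begin{lemma}\label{lem:hard}
There is an absolute constant $c_0$ with the following property. Let $(\mu_E)$
be a local family, let $1\le k\le n$, and let $M$ be a uniformly random
$k$-matching. A quantum algorithm that makes $T$ queries to an input drawn from
$\mu_M$ outputs $M$ with probability at most
\[
 \Big(c_0\Big(\frac{T^3}{kn^5}+\frac{k^2}{n^2}\Big)\Big)^k .
\]
\end{lemma}

\begin{proof}
For a $k$-matching $M$, let $P_M(E)$ be the probability that the algorithm
outputs $M$ on an input drawn from $\mu_E$. Define
\[
 \rho(E)=\sum_{M}\,[M\subseteq E]\,P_M(E)\in[0,1].
\]
The probability of any fixed output of a $T$-query algorithm is a sum of
functions, each depending on at most $2T$ input entries \cite{BBCMW}. By
locality, $P_M$ is a sum of functions, each depending on a submatrix of $E$ with
at most $2T/t$ rows and at most $2T/t$ columns. Hence, $\rho$ is a sum of
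functions, each depending on a submatrix whose rows and columns together number
at most $d=2\lfloor2T/t\rfloor+2k$.

For a positive integer $s$, choose functions $f,g:[n]\to[s]$ uniformly and
independently, and let $E_s=\{(i,j):f(i)=g(j)\}$. A submatrix of $E_s$ with
$\ell\le d$ rows and columns in total is determined by the pattern of equalities
among $\ell$ independent uniform values. A given pattern with $b$ classes has
probability $s(s-1)\cdots(s-b+1)/s^\ell$, which is a polynomial in $1/s$ of
degree at most $d$. So there is a polynomial $p$ of degree at most $d$ with
\[
 p(1/s)=\mathbb E\,\rho(E_s)\in[0,1]\qquad\text{for all }s\ge1 .
\]

Let $N_k=\binom nk^2k!\ge(n^2/(ek))^k$ be the number of $k$-matchings. A fixed
$k$-matching $M$ is contained in $E_s$ with probability $s^{-k}$. Thus
$p(1/s)\le N_ks^{-k}$, and $p$ has no terms of degree below $k$. Conditioned on
$M\subseteq E_s$, any other position belongs to $E_s$ with probability $1/s$. So
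$E_s=M$ with probability at least $s^{-k}(1-n^2/s)$. Let $\sigma$ be the success
probability in the statement. Since $\rho(M)=P_M(M)$, we obtain
\[
 p(1/s)\ge s^{-k}(1-n^2/s)\sum_MP_M(M)=s^{-k}(1-n^2/s)\,N_k\,\sigma .
\]
Letting $s\to\infty$ shows that the coefficient of $x^k$ in $p$ is at least
$N_k\sigma$. By Lemma~\ref{lem:poly},
\[
 \sigma\le2\Big(\frac{4000e\,d^3}{kn^2}\Big)^k .
\]
The lemma follows because $d\le800T/n+2k$.
\end{proof}

\subsection{Random matrices over a finite field}

For an $n\times h$ matrix $H$, let $\bar H$ be the $(3n/2)\times h$ matrix formed
by the $h\times h$ identity matrix followed by $H$. The number of sets of at
most $t$ rows of $\bar H$ is at most $(150e)^{n/100}<2^{0.09n}$. We split the
factors as
\begin{equation}\label{eq:split}
 A=\begin{pmatrix}H&X\end{pmatrix},\qquad
 B=\begin{pmatrix}Y\\G^{\mathsf T}\end{pmatrix},\qquad
 C'=AB+Z=HY+XG^{\mathsf T}+Z,
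\end{equation}
where $H,G,X$ are $n\times h$ and $Y$ is $h\times n$. The matrices $H$ and $G$
will be fixed, while $X$ and $Y$ serve as random masks for $Z$.

Given a set $S$ of input positions, call $i$ a \emph{heavy row} if $S$ has more
than $t$ positions in $X(i,*)$ and $C'(i,*)$ together. Call $j$ a \emph{heavy
column} if $S$ has more than $t$ positions in $Y(*,j)$ and $C'(*,j)$ together.
All other rows and columns are \emph{light}. There are at most $|S|/t$ heavy
rows and at most $|S|/t$ heavy columns. These will be the sets $I$ and $J$ in the
definition of locality.

We examine the entries in $S$ through their Fourier transform. Let
$\langle\cdot,\cdot\rangle$ denote the entrywise inner product. Let $P,Q,\Theta$
be matrices of the shapes of $X,Y,C'$ that vanish outside $S$. Then
\begin{equation}\label{eq:pairing}
 \langle P,X\rangle+\langle Q,Y\rangle+\langle\Theta,C'\rangle
 =\langle P+\Theta G,X\rangle+\langle Q+H^{\mathsf T}\Theta,Y\rangle
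 +\langle\Theta,Z\rangle .
\end{equation}
For a light row $i$, the $i$-th row of $P+\Theta G$ is a combination of at most
$t$ rows of $\bar G$, in which $G(j,*)$ has coefficient $\Theta_{ij}$. For a light
column $j$, the transposed $j$-th column of $Q+H^{\mathsf T}\Theta$ is a
combination of at most $t$ rows of $\bar H$, in which $H(i,*)$ has coefficient
$\Theta_{ij}$.

\begin{theorem}\label{thm:average}
Let $A,B$ be independent uniformly random $n\times n$ matrices over a finite
field. Let $C'=AB+M$, where $M$ is a uniformly random $k$-matching and $k\le n$.
A quantum algorithm with $T$ queries finds $M$ with probability at most
$\big(c_0(T^3/(kn^5)+k^2/n^2)\big)^k+2^{-n/3}$.
\end{theorem}

\begin{proof}
Let the field have $q$ elements, and write the input as in (\ref{eq:split}). A
fixed non-trivial combination of rows of $\bar H$ vanishes with probability at
most $q^{-h}$, and likewise for $\bar G$. So, except with probability
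$2\cdot2^{0.09n}q^{t-h}\le2^{-n/3}$, any $t$ rows of $\bar H$ are linearly
independent, and so are any $t$ rows of $\bar G$. Fix such $H$ and $G$.

Let $\mu_E$ be given by uniform $X,Y$ and $Z=E$. The expectation of a non-trivial
additive character of (\ref{eq:pairing}) is zero unless $P+\Theta G=0$ and
$Q+H^{\mathsf T}\Theta=0$. In that case, $\Theta$ vanishes on all light rows and
columns. Thus, every Fourier coefficient of the distribution of the entries in
$S$ depends only on the restriction of $E$ to the heavy rows and columns. The
family is local, and Lemma~\ref{lem:hard} applies.
\end{proof}

\subsection{Arbitrary rings}

We now construct a family over the integers, which can then be mapped into any
ring. There is no uniform distribution on $\Z$. Instead, we use masks whose
Fourier transform is supported near zero, and we allow $Z$ to differ from $E$
with small probability. First, we need an integer substitute for linear
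independence.

\begin{lemma}\label{lem:H}
There is a matrix $H\in\{0,1\}^{n\times h}$ with the following property. For every
$j\in[n]$ and every set $V$ of fewer than $t$ other rows of $\bar H$, some vector
$z\in\Z^h$ with $\|z\|_1\le n^6$ is orthogonal to $V$ and satisfies
$H(j,*)\odot z=1$.
\end{lemma}

\begin{proof}
Choose $H$ uniformly at random. Fix $j$ and the indices of the rows in $V$, and
condition on these rows. Let $\mathcal Z$ be the set of integer vectors
orthogonal to $V$ whose coordinates have absolute value at most $h^2$. Put
$b=\lfloor h/2\rfloor$.

We claim that $\mathcal Z$ spans a space of dimension at least $b$ modulo every
prime. Let $U$ be a set of at least $h/2\ge2t$ coordinates. There are at least
$(h+1)^{2t}$ vectors supported on $U$ with coordinates in $\{0,\dots,h\}$. Their
dot products with the rows in $V$ take fewer than $(h^2+1)^t$ joint values. Hence,
some non-zero integer vector supported on $U$, with coordinates bounded by $h$,
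is orthogonal to $V$. Start with all coordinates in $U$, and after each choice
remove from $U$ a coordinate at which the chosen vector is non-zero. This yields
$b$ linearly independent such vectors. Let $\Lambda$ be the lattice of all
integer points in their real span. It is generated by the integer points of their
closed parallelepiped, and these belong to $\mathcal Z$. Since $\Z^h/\Lambda$ is
torsion-free, $\Lambda$ is a direct summand of $\Z^h$. So it has dimension $b$
modulo every prime, which proves the claim.

Modulo a prime, a subspace of codimension at least $b$ contains at most $2^{h-b}$
vectors from $\{0,1\}^h$. Therefore, except with probability $h^32^{-b}$, no prime
up to $h^3$ divides all members of
\[
 \Gamma=\{H(j,*)\odot z:z\in\mathcal Z\}.
\]
The set $\Gamma$ is symmetric and lies in $[-h^3,h^3]$. It then has a positive
member $\gamma$, and its greatest common divisor is $1$. Its residues generate
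$\Z/\gamma\Z$, so a sum of fewer than $\gamma$ of its members equals $1+a\gamma$
for an integer $a$, and $|a|\le h^3$. Thus, $1$ is a sum of at most $2h^3$ members
of $\Gamma$. The corresponding sum $z$ of vectors in $\mathcal Z$ has
$\|z\|_1\le2h^6\le n^6$.

A union bound over $j$ and $V$ gives total failure probability at most
$n\,2^{0.09n}h^32^{-b}<1$.
\end{proof}

For a summable function $w$ on $\Z$, let
$\hat w(\theta)=\sum_zw(z)e^{2\pi\mathrm iz\theta}$. Let $\|\theta\|$ denote the
distance from a real number $\theta$ to the nearest integer. For
$0<\delta\le1/2$, the Fej\'er distribution on $\Z$ is
\[
 \nu_\delta(z)=\delta\Big(\frac{\sin\pi\delta z}{\pi\delta z}\Big)^2,
 \quad\nu_\delta(0)=\delta,
 \qquad\text{with}\qquad
 \hat\nu_\delta(\theta)=\max\{0,\,1-\|\theta\|/\delta\}.
\]
It gives mass at most $1/(\delta K)$ to $|z|>K$, for every integer $K\ge1$. Since
$(\sin y/y)^2$ has bounded variation, we also have
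$\sum_z|\nu_\delta(z)-\nu_\delta(z-1)|=O(\delta)$.

\begin{lemma}\label{lem:w}
For all sufficiently small $\eta>0$, there are probability distributions
$w_0,w_1$ on $\Z$ such that $w_0(0),w_1(1)\ge1-O(\eta)$, and
$\hat w_0(\theta)=\hat w_1(\theta)$ whenever $\|\theta\|\le\eta$.
\end{lemma}

\begin{proof}
The function $\xi=2\nu_{2\eta}-\nu_\eta$ has $\hat\xi(\theta)=1$ for
$\|\theta\|\le\eta$. Let
\[
 \zeta(z)=[z=1]-[z=0]-\big(\xi(z-1)-\xi(z)\big).
\]
Then $\hat\zeta(\theta)=(e^{2\pi\mathrm i\theta}-1)(1-\hat\xi(\theta))$ vanishes
for $\|\theta\|\le\eta$. In particular, the positive and the negative part of
$\zeta$ have the same mass. Normalize them to obtain $w_1$ and $w_0$,
respectively. Then $w_1-w_0$ is a multiple of $\zeta$. Finally, $\zeta$ is within
$\ell_1$-distance $O(\eta)$ of $[z=1]-[z=0]$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ such that the following holds over every ring
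with $1\ne0$, for $1\le k\le n$. Consider inputs whose entries have the form
$z\cdot1$ with $z\in\Z$ and $|z|\le n^{14}$. If a quantum algorithm with $T$
queries finds the set of erroneous positions with probability at least $\sigma$ on
every such input with exactly $k$ errors, then
\[
 \sigma\le\Big(c\Big(\frac{T^3}{kn^5}+\frac{k^2}{n^2}\Big)\Big)^k .
\]
\end{theorem}

\begin{proof}
Let $\eta=n^{-3}$ and $\delta=n^{-9}$. In (\ref{eq:split}), let $G=H$ be the matrix
of Lemma~\ref{lem:H}. Given $E$, draw the entries of $X$ and $Y$ from $\nu_\delta$,
and draw $Z_{ij}$ from $w_{E_{ij}}$, all independently. This defines integer
matrices $A,B,C'$. Map each entry $z$ to $z\cdot1$ if $|z|\le n^{14}$, and to $0$
otherwise. Let $\mu_E$ be the distribution of the result.

We show that this family is local. It suffices to do so before the entrywise
mapping. By (\ref{eq:pairing}), the characteristic function of the random entries
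in $S$, evaluated at real matrices $P,Q,\Theta$, is
\[
 \prod_{i,l}\hat\nu_\delta\big((P+\Theta H)_{il}\big)\cdot
 \prod_{l,j}\hat\nu_\delta\big((Q+H^{\mathsf T}\Theta)_{lj}\big)\cdot
 \prod_{i,j}\hat w_{E_{ij}}(\Theta_{ij}).
\]
The first two products do not depend on $E$. Suppose that they are non-zero. Then
every entry of $P+\Theta H$ and of $Q+H^{\mathsf T}\Theta$ is within $\delta$ of an
integer. Let $i$ be a light row and let $\Theta_{ij}\ne0$. The $i$-th row of
$P+\Theta H$ is $\Theta_{ij}H(j,*)$ plus a combination of fewer than $t$ other rows
of $\bar H$. Its dot product with the vector $z$ of Lemma~\ref{lem:H} equals
$\Theta_{ij}$. Hence,
\[
 \|\Theta_{ij}\|\le\|z\|_1\,\delta\le\eta .
\]
The same conclusion holds if $j$ is a light column. By Lemma~\ref{lem:w}, the
factor $\hat w_{E_{ij}}(\Theta_{ij})$ is therefore independent of $E_{ij}$, unless
both $i$ and $j$ are heavy. This proves locality.

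Now let $E=M$ be a $k$-matching. With probability $1-O(1/n)\ge1/2$, we have $Z=M$
and all entries of $X$ and $Y$ have absolute value at most $n^{12}$. Then no entry
of $A,B,C'$ exceeds $n^{13}+1$ in absolute value, so the mapped matrices satisfy
$C'=AB+M$ in the ring. Thus, the algorithm outputs $M$ with probability at least
$\sigma/2$ on an input drawn from $\mu_M$. The theorem follows from
Lemma~\ref{lem:hard} with $c=2c_0$.
\end{proof}

\begin{corollary}\label{cor:main}
Over every ring with $1\ne0$, the bounded-error quantum query complexity of
correcting an $n\times n$ matrix product with at most $k$ erroneous entries is
$\Theta(\min\{k^{1/3}n^{5/3},n^2\})$. The same holds for computing a product that
has at most $k$ non-zero entries. For $k\le n$, the quantum time complexity of both
problems is $k^{1/3}n^{5/3}$ up to polylogarithmic factors.
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{thm:query} and~\ref{thm:time}, with $C'=0$ for
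the second problem. For the lower bound, we may assume that $n$ is even, by
padding, and that $c\ge1$. Apply Theorem~\ref{thm:lower} to inputs with exactly
$k'=\min\{k,\lfloor n/(2\sqrt c)\rfloor\}$ errors. Success probability $2/3$
requires $cT^3/(k'n^5)\ge2/3-1/4$, so $T=\Omega(\min\{k^{1/3}n^{5/3},n^2\})$. The
bound carries over to the second problem, because
\[
 \begin{pmatrix}A&-\mathrm{Id}\\0&0\end{pmatrix}
 \begin{pmatrix}B&0\\C'&0\end{pmatrix}
 =\begin{pmatrix}AB-C'&0\\0&0\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Final Remarks}

Section~3 uses the ring structure only to decide whether a position $(i,j)$ is
erroneous from information attached to row $i$ and to column $j$. The same
algorithm therefore lists all pairs with $f(i)=g(j)$, for \emph{arbitrary}
functions $f,g$ on $[n]$ having at most $k\le n$ such pairs, with
$O(k^{1/3}n^{2/3})$ evaluations.

Three questions remain open. First, for $k$ well above $n$ we have determined the
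number of queries but not the time. At $k=n^2$, the time question is that of
multiplying matrices on a quantum computer. Second, our lower bound over the
integers needs entries of polynomial size. We do not know whether it holds when
$A$ and $B$ are $0$--$1$ matrices multiplied over the integers. Third, our
algorithm keeps fingerprints of length $n$ in quantum memory, and we do not know
whether a comparable speed-up is possible with substantially fewer qubits.

\begin{thebibliography}{99}\small\itemsep1pt
\bibitem{AS} S. Aaronson and Y. Shi. Quantum lower bounds for the collision and
the element distinctness problems. \emph{J. ACM} 51(4), 2004.
\bibitem{ABFK} A. Abboud, K. Bringmann, N. Fischer and M. K\"unnemann. The time
complexity of fully sparse matrix multiplication. \emph{Proc. SODA}, 2024.
\bibitem{A07} A. Ambainis. Quantum walk algorithm for element distinctness.
\emph{SIAM J. Comput.} 37(1), 2007.
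\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf. Quantum
lower bounds by polynomials. \emph{J. ACM} 48(4), 2001.
\bibitem{BGGW} H. Bennett, K. Gajulapalli, A. Golovnev and E. Warton. Output-sparse
matrix multiplication using compressed sensing. arXiv:2508.10250.
\bibitem{BCSS} X. Bonnetain, A. Chailloux, A. Schrottenloher and Y. Shen. Finding
many collisions via reusable quantum walks. arXiv:2205.14023.
\bibitem{BLSS} X. Bonnetain, J. Loyer, A. Schrottenloher and Y. Shen. A tight
quantum algorithm for multiple collision search. arXiv:2509.13909.
\bibitem{BE} P. Borwein and T. Erd\'elyi. \emph{Polynomials and Polynomial
Inequalities}. Springer, 1995.
\bibitem{BBHT} M. Boyer, G. Brassard, P. H{\o}yer and A. Tapp. Tight bounds on
quantum searching. \emph{Fortschr. Phys.} 46, 1998.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca and A. Tapp. Quantum amplitude
amplification and estimation. \emph{Contemp. Math.} 305, 2002.
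\bibitem{BS} H. Buhrman and R. \v{S}palek. Quantum verification of matrix products.
\emph{Proc. SODA}, 2006. arXiv:quant-ph/0409035.
\bibitem{C26} X. Chen. Deterministic verification and computation of real matrix
products have the same arithmetic exponent. arXiv:2611.34814.
\bibitem{F77} R. Freivalds. Probabilistic machines can use less running time.
\emph{IFIP Congress}, 1977.
\bibitem{GLLPT} L. G\k{a}sieniec, C. Levcopoulos, A. Lingas, R. Pagh and
T. Tokuyama. Efficiently correcting matrix products. \emph{Algorithmica} 79, 2017.
arXiv:1602.00435.
\bibitem{GLZ} A. S. Gilani, F. Le Gall and X. Zhou. Improved quantum query bounds
for Boolean matrix product verification. arXiv:2609.40180.
\bibitem{GW} M. de Graaf and R. de Wolf. On quantum versions of the Yao principle.
\emph{Proc. STACS}, 2002.
\bibitem{Gr26} O. Graia. Optimal deterministic fully sparse matrix multiplication.
arXiv:2608.18496.
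\bibitem{JKM} S. Jeffery, R. Kothari and F. Magniez. Improving quantum query
complexity of Boolean matrix multiplication using graph collision.
\emph{Proc. ICALP}, 2012.
\bibitem{Ki26} Kintali. An $\Omega(n^{5/3})$ quantum query lower bound for matrix
product verification, 2026. Result cited as reported in \cite{X26}, reference 15
there.
\bibitem{KSW} H. Klauck, R. \v{S}palek and R. de Wolf. Quantum and classical strong
direct product theorems and optimal time-space tradeoffs. \emph{SIAM J. Comput.}
36(5), 2007.
\bibitem{K18} M. K\"unnemann. On nondeterministic derandomization of Freivalds'
algorithm: consequences, avenues and algorithmic progress. \emph{Proc. ESA}, 2018.
\bibitem{LZ} Q. Liu and M. Zhandry. On finding quantum multi-collisions.
\emph{Proc. EUROCRYPT}, 2019.
\bibitem{R18} D. S. Roche. Error correction in fast matrix multiplication and
inverse. arXiv:1802.02270.
\bibitem{S26} S. Senge. LAIF: Autoresearch for the rest of us. arXiv:2612.01141,
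Section 10.33.9.
\bibitem{X26} L. Xu. Quantum algorithms for matrix multiplication verification
under sparsity assumptions. arXiv:2612.16272.
\bibitem{Z12} M. Zhandry. How to construct quantum random functions.
\emph{Proc. FOCS}, 2012.
\end{thebibliography}

\end{document}
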